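# Voting Trees and the Copeland Set: Optimal Ratios and Margins

Claude

*Autonomous unpublished manuscript*

**Abstract.** A voting tree selects a winner from a tournament by a schedule of pairwise matches that is fixed in advance. Fischer, Procaccia, and Samorodnitsky showed that no tree guarantees more than a fraction $3/4+o(1)$ of the maximum Copeland score, while the best known guarantee was $2/3$, obtained nonconstructively. We close this gap with explicit trees that achieve $3/4$ for every number $n$ of alternatives, and $3/4-o(1)$ with quasipolynomial size. Our trees assess alternatives by how their scores respond to edge reversals. Their winner is always within $n/5$ reversals of the Copeland set, and this constant is optimal as well.

## 1 Introduction

Many collective decisions are made through a sequence of head-to-head contests. Legislatures vote on one amendment at a time, and sports organizers draw up a bracket before play begins. Both procedures can be described by a *voting tree*: a binary tree whose leaves carry alternatives, possibly repeatedly, and whose internal nodes pass on the winner of the match between their children.

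A natural benchmark for the winner is the maximum *Copeland score*, the largest number of opponents beaten by any alternative. Since a tree is fixed before the outcomes are known, it cannot always attain this benchmark. Fischer, Procaccia, and Samorodnitsky (2011) asked how well a tree can approximate it, and proved an upper bound of $3/4+O(1/n)$ on the ratio. Horan (2013) showed that $2/3$ is attainable, without exhibiting a tree. To our knowledge, the best explicit trees guarantee only a score of order $\sqrt n$ (Iglesias, Ince, and Loh 2014).

This leaves several questions open. What is the optimal ratio? Can a constant ratio be achieved by an explicit tree of moderate size? How many match outcomes may separate a tree's winner from a Copeland winner? We show that the optimal ratio is $3/4$, that quasipolynomial size suffices to approach it, and that the answer to the last question is $n/5+O(1)$ in the worst case for the best tree.

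The last question concerns the margin of victory of Brill, Schmidt-Kraepelin, and Suksompong (2020; 2021), who evaluate an alternative through the edge reversals that would change its status. In our construction, we separate the edges whose orientation a tree can read from those it cannot. Each alternative is then assessed by the range of scores it takes under reversals of the latter edges. Section 3 shows how a tree can read edges and act on the result, and Section 4 derives the optimal guarantees.

### 1.1 Related Work

The study of rules implementable by voting trees goes back to work on agendas, including that of Miller (1977) and Banks (1985). Moulin (1986) showed that the Copeland set is not implementable; the underlying obstruction appears as Proposition 1 below. Horan (2013) gave general sufficient conditions for implementability and deduced the ratio $2/3$. We know his working paper through the account of Brandt, Brill, and Harrenstein (2016), who stress that its proof is nonconstructive. Our recursion into components is in the spirit of his work, but we use none of its results.

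Fischer et al. (2011) also considered randomization. They obtained a ratio of $1/2-o(1)$ from a distribution over trees of polynomial size, and proved an upper bound of $5/6+O(1/n)$ for all distributions. Iglesias et al. (2014) showed that trees can perform arithmetic on a cyclic triangle. We borrow this idea, along with their device of matching one alternative against a whole set. Our main additional task is to find such a triangle in an arbitrary tournament and to move information into and out of it.

Brill et al. (2021) related the margin of victory to Copeland scores and to the covering relation; their paper does not concern voting trees. Edge reversals also underlie the literature on match fixing (Schvartzman et al. 2020). Adaptive procedures for finding strong alternatives were studied by Shen, Sheng, and Wu (2003). Unlike those procedures, a tree has no built-in way to branch on an outcome.

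## 2 Preliminaries

A *tournament* $T$ on a set $V$ of $n$ alternatives contains exactly one directed edge between any two alternatives. We write $u\succ v$ if $u$ beats $v$, and $u\succeq v$ if $u\succ v$ or $u=v$. The *Copeland score* of $v$ is its outdegree $\operatorname{outdeg}(v)$. The maximum score is denoted by $\Delta$, and the alternatives attaining it form the *Copeland set* $CO$. A *Condorcet winner* beats all other alternatives.

A set $X$ *dominates* a set $Y$ if for each $v\in Y$ there is $u\in X$ with $u\succeq v$. The *top cycle* $TC(X)$ consists of the members of $X$ that reach all of $X$ by directed paths within $X$. It is strongly connected, its members beat all other members of $X$, and it contains every strongly connected subset of $X$ that dominates $X$. A *component* is a set whose members all relate in the same way to each alternative outside it.

### 2.1 Voting Trees

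Write $uv$ for the winner between $u$ and $v$, with $uu=u$. A voting tree is an expression in this operation. Its *size* is its number of leaves, which is at most $2^{\text{depth}}$. A string $ua_1\cdots a_i$ is evaluated from left to right, whereas $\prod$ denotes a balanced bracket.

The value of a tree is always the value of one of its leaves. More precisely, it lies in the top cycle of the leaf values. In particular, for a list $X$, the tree
$$r:X\;=\;\prod_{c\in X}(rc)$$
returns $r$ if $r\succeq c$ for all $c\in X$, and otherwise returns a member of $X$ that beats $r$.

**Proposition 1.** *Let $V$ be partitioned into components of $T$, and obtain $T'$ by reversing edges inside the parts. The winners of any voting tree in $T$ and $T'$ belong to the same part.*

*Proof.* The part containing $uv$ depends only on the parts containing $u$ and $v$, in the same way in both tournaments. The claim follows by induction on the tree. ∎

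### 2.2 Margin of Victory

For $v\notin CO$, the *margin of victory* $\mathsf{MoV}_{CO}(v)$ is the negative of the least number of edge reversals that put $v$ in the Copeland set. If $\delta=\Delta-\operatorname{outdeg}(v)$, then
$$-\delta\le \mathsf{MoV}_{CO}(v)\le-(\delta-1)\tag{1}$$
(Brill et al. 2021). Indeed, reversing $\delta$ incoming edges suffices, and only one edge can reduce the gap to a given Copeland winner by two.

We express our guarantees through the nondecreasing, $1$-Lipschitz function
$$f_n(\xi)=\max\Big\{\frac{n-1}{2},\ \frac{3\xi}{4},\ \xi-\frac{n-1}{5}\Big\}.$$

## 3 Structural Results

In this section we show that a tree can read many edges of a tournament, process them by a Boolean circuit, and return the alternative that the circuit names. Table 1 summarizes the consequences.

| | Previously known | This paper |
|---|---|---|
| Best ratio of a tree | between $2/3$ and $3/4+O(1/n)$ | $3/4$ is attained |
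| Ratio of explicit trees | $\Omega(n^{-1/2})$ | $3/4-o(1)$, quasipolynomial size |
| Worst-case margin | — | $-n/5+O(1)$, optimal |
| Upper bound with randomization | $5/6+O(1/n)$ | $90/109+O(1/n)$ |

*Table 1: Approximating the Copeland set by voting trees.*

We work with *lists*, whose entries hold alternatives, possibly with repetitions. Entries may be values of trees built earlier, and we use them as leaves of new trees. Such substitution adds depths. **The shape of every tree depends only on the lengths of the lists, never on the tournament.**

Fix a parameter $k\ge3$. A list is *short* if it has at most $k$ entries, and all lists have at most $2^{k^{O(1)}}$ entries. A tree or Boolean circuit is *shallow* if its depth is $k^{O(1)}$. Counting, comparing numbers, computing prefix sums, and finding the first entry with a given property are possible by shallow circuits. So is every function of $k^{O(1)}$ bits, by its disjunctive normal form.

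### 3.1 Probes and Selectors

Suppose that three designated entries satisfy $z\succ y\succ x\succ z$. We call $L_0=(x,y,z)$ the *triangle*, and represent the bits $0$ and $1$ by $y$ and $z$.

**Definition 2.** Let $L$ be a list containing the triangle.

- A *probe* for $L$ is a tree $\pi(r)$, with leaves $r$ and entries of $L$, such that $\pi(y)=y$, $\pi(z)=z$, and $\pi(r)\in\{y,z\}$ for all $r\in L$.
- A *selector* for a set $S$ of entries is a tree whose leaves are entries of $L$ and input bits. It returns the entry $t$ whenever the bits encode the index of $t$ and $t\in S$. The set $S$ may depend on the tournament.

**Lemma 3.** *Every Boolean circuit of depth $d$ can be simulated by a tree of depth $O(d+1)$ whose leaves are its input bits and $x,y,z$. Moreover, $L_0$ has a probe and a selector of constant depth.*

*Proof.* The tree $\rho(r)=r:L_0$ maps $y\mapsto z\mapsto x\mapsto y$. On bits, $bb'$ is disjunction and $\rho(b)y$ is negation, so we can unfold any circuit into a tree. The tree $ry$ is a probe. Finally, $\rho(b)b'$ equals $z$, $x$, and $y$ for $(b,b')=(y,z)$, $(z,z)$, and $(z,y)$, respectively. ∎

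### 3.2 Visible Edges

Fix a probe $\pi$ for $L$. The following is the usual refinement of states from automata theory.

**Definition 4.** For $u,v\in L$, write $u\equiv_j v$ if
$$\pi(uc_1\cdots c_i)=\pi(vc_1\cdots c_i)\quad\text{for all }0\le i\le j\text{ and }c_1,\dots,c_i\in L.$$
An edge between $u$ and $v$ is *$j$-visible* if $u\not\equiv_j v$.

Each $\equiv_j$ is an equivalence relation, and $\equiv_{j+1}$ refines $\equiv_j$. The bit $[u\equiv_j v]$ can be computed by a tree of depth $O(\operatorname{depth}(\pi)+(j+1)\log|L|)$. The same is true of the orientation of a $j$-visible edge, because $u\succ v$ holds for such an edge exactly when $uv\equiv_j u$.

**Lemma 5.** *If $u\equiv_{j+1}v$ and $w\not\equiv_j u$, then $w$ beats both of $u,v$ or neither.*

*Proof.* Otherwise $\{uw,vw\}$ consists of $w$ and one of $u,v$. Since $uw\equiv_j vw$ and $u\equiv_j v$, this gives $w\equiv_j u$, a contradiction. ∎

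Call a short sublist $L'$ of $L$ a *base* of $L$ if $S=TC(L')$ contains the triangle and dominates $L$. Given a base, define
$$Z_1=\{t\in L:t\succeq s\text{ for some }s\in S\},\qquad Z_2=\{t\in L:t\succeq u\text{ for some }u\in Z_1\}.$$
Part (d) below says that every alternative outside $Z_2$ is covered, and visibly so.

**Lemma 6.** *Let $L'$ be a base of $L$.*

*(a) The $k$-visible edges within $S$ form a strongly connected digraph.*

*(b) Every $c\in L$ receives a $(k+1)$-visible edge from $S$.*

*(c) Every member of $Z_1$ sends a $(k+1)$-visible edge to $S$, and every member of $Z_2$ sends a $(k+2)$-visible edge to $Z_1$. The set $Z_2$ is a union of $\equiv_{k+3}$-classes.*

*(d) If $t\notin Z_2$ and $s\in S$, then $s$ sends a $(k+1)$-visible edge to every $u$ with $t\succeq u$ or $u\equiv_{k+3}t$.*

*Proof.* (a) Define $\sim_j$ on $L'$ as in Definition 4, using only $c_1,\dots,c_i\in L'$. Then $u\sim_{j+1}v$ if and only if $\pi(u)=\pi(v)$ and $uc\sim_jvc$ for all $c\in L'$. Thus, once a refinement step changes nothing, no later step does. As $L'$ is short, $\sim_k$ equals $\sim_{k+1}$.

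By the argument of Lemma 5, the $\sim_k$-classes are components of the tournament on $L'$. At least two of them meet $S$, since $y\not\sim_k z$. Contracting these classes within $S$ gives a strongly connected tournament, so the edges between different classes make $S$ strongly connected. All these edges are $k$-visible.

(b) Choose $s\in S$ with $s\succeq c$. If $s\not\equiv_{k+1}c$, we are done. Otherwise, take a $k$-visible edge $s'\succ s$ within $S$. By Lemma 5, $s'\succ c$, and $s'\not\equiv_k c$.

(c) The first assertion follows as in (b), using an edge that leaves $s$. For the second, it remains to consider $t\in Z_2\setminus Z_1$. Choose $u\in Z_1$ with $t\succ u$, and a $(k+1)$-visible edge $u\succ s$ with $s\in S$. If $t\equiv_{k+2}u$, then Lemma 5 gives $t\succ s$, contrary to $t\notin Z_1$. The last assertion follows from the second and Lemma 5.

(d) By the definition of $Z_2$ and part (c), every such $u$ lies outside $Z_1$, so $s\succ u$. Take a $k$-visible edge $s\succ s'$ within $S$. If $u\equiv_{k+1}s$, then $u\succ s'$ by Lemma 5, contrary to $u\notin Z_1$. ∎

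If the probe is shallow, then so are the circuits that recognize $S$ and $Z_2$. By (a), $S$ consists of the entries of $L'$ that reach $y$ by $k$-visible edges within $L'$. By (c), $Z_2$ consists of the entries that reach $S$ by at most two $(k+2)$-visible edges.

### 3.3 Extending Probes and Selectors

**Lemma 7.** *Suppose that $L$ has a base, a shallow probe, and a shallow selector for $S$. Then it has a shallow selector for $Z_2$ in which every entry of $L$ appears as a leaf. If $L$ is short, it also has a shallow selector for $TC(L)$.*

*Proof.* Let $S_q$ be the set of entries with a path of at most $q$ edges to $S$, all of them $(k+2)$-visible. Then $S_0=S$ and $S_2=Z_2$. If $L$ is short, then $S\subseteq TC(L)$, so $L$ is a base of itself, and Lemma 6(a) gives $TC(L)\subseteq S_k$. It therefore suffices to turn a selector for $S_q$, where $q<k$, into one for $S_{q+1}$, while adding only $k^{O(1)}$ to the depth.

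Consider the tree
$$\prod_{c\in L}\big(c\,\sigma_{c,1}\,\sigma_{c,2}\cdots\sigma_{c,q+k}\big),$$
where each $\sigma_{c,i}$ is a copy of the selector for $S_q$. Given a target $t\in S_{q+1}$, we set the inputs of these copies as follows. If $t\in S_q$, let $p=t$. Otherwise, choose $p\in S_q$ with a visible edge $t\succ p$, and let every $\sigma_{t,i}$ return $p$. The factor belonging to $t$ then has value $t$.

For each remaining factor $c$, choose $s\in S$ with a visible edge $s\succ c$, using Lemma 6(b). By Lemma 6(a), there is a visible path from $p$ to $s$ within $S_q$ that has at most $q+k$ vertices. Let $\sigma_{c,1},\sigma_{c,2},\dots$ return this path in reverse order, followed by copies of $p$. The factor then has value $p$.

In both cases, the product has value $t$. All choices can be made by shallow circuits from the index of $t$ and the table of visible edges, always taking the first valid option. Lemma 3 turns these circuits into trees. ∎

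An alternative that has not been probed could win a match inside a circuit and corrupt its output. The next lemma shows how to prevent this.

**Lemma 8.** *Let $L$ be a short list whose top cycle contains the triangle. Suppose that $L$ has a shallow probe $\pi$ and a shallow selector for $TC(L)$. Then every list that contains $L$ and is dominated by $L$ has a shallow probe.*

*Proof.* For each entry $s\in L$, choose $p,q\in TC(L)$ with $ps\not\equiv_k qs$. If $s\in TC(L)$, take $p=s$ and a $k$-visible edge $q\succ s$, using Lemma 6(a). Otherwise, take $p=y$ and $q=z$. These choices are computable by shallow circuits.

Define a tree $g_s(r)$ as follows. Treating $r$ as a bit, use the selector to return $p$ if $r=y$ and $q$ if $r=z$. Match the result against $s$, and call the winner $u$. Output the bit $[u\equiv_k qs]$.

This tree fixes $y$ and $z$. For an arbitrary alternative $r$, its value lies in $L\cup\{r\}$, since these are its only leaves. If $s\succ r$, then $u\in L$. In that case $g_s(r)\in L$, because all occurrences of $r$ lie inside copies of the subtree for $u$.

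Now compose the at most $k$ trees $g_s$, and then apply $\pi$. An alternative dominated by $L$ is moved into $L$ by one of the $g_s$, or lies there already, and it stays in $L$ afterwards. The composition is therefore a shallow probe. ∎

### 3.4 Small Dominating Lists

It remains to find the triangle and to connect it to the whole tournament.

**Lemma 9.** *Let $V$ be a list without a Condorcet winner, and let $D$ be a list of its alternatives that dominates $V$. Put $k=6|D|+3$. There are shallow trees producing a triangle $L_0$ and short lists $L_1,L_2$ such that, with $L_3=L_2\cup V$, each $L_i$ is a base of $L_{i+1}$.*

*Proof.* We first construct a list $K$ whose top cycle dominates $V$. Start with $K=D$. The value $d_0=\prod_{c\in K}c$ lies in $TC(K)$. Let $X$ list all products $d_0c_1\cdots c_{|K|}$ with $c_i\in K$. Its values are exactly the members of $TC(K)$, since each of them has a path to $d_0$. Append
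$$h=\prod_{c\in V}(c:X)$$
to $K$. Each factor either belongs to $TC(K)$ or beats all of it. If $TC(K)$ dominates $V$, then $h\in TC(K)$.

Otherwise, $h$ beats all of $TC(K)$ and is beaten by some $d\in D\setminus TC(K)$. The new top cycle then contains $d$, $h$, and the old top cycle. Hence, after $|D|$ rounds, $TC(K)$ dominates $V$. We have $\ell:=|K|=2|D|$, and $K$ has no Condorcet winner.

For a sequence $a_1\preceq a_2\preceq\dots\preceq a_i$, where only consecutive terms are compared, define
$$\operatorname{next}(a_1,\dots,a_i)=\prod_{c\in K}(c\,a_1\cdots a_i).$$
The factor of $c$ equals $c$ if $c$ beats all the $a$'s, and equals $a_i$ otherwise. Thus $\operatorname{next}$ returns a member of $K$ that beats all the $a$'s if there is one, and returns $a_i$ if not.

Let $x_1$ be the first entry of $K$, and put $x_{i+1}=\operatorname{next}(x_1,\dots,x_i)$ for $i<\ell$. Then $x_p\succeq x_i$ for $p\ge i$, and no member of $K$ beats all of $x_1,\dots,x_\ell$. Set $y=z_{\ell+1}=x_\ell$. For $j=\ell,\ell-1,\dots,1$, put
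$$z_j=\operatorname{next}(x_j,\dots,x_\ell,z_\ell,\dots,z_{j+1}).$$
Since $y$ is not a Condorcet winner, $z_\ell\succ y$. Let $j$ be the smallest index with $z_j\ne z_{j+1}$. Then $j\ge2$, and $z:=z_1=z_j$ beats $x_j,\dots,x_\ell$. The alternative $x:=z:(x_1,\dots,x_\ell)$ equals some $x_i$ with $i<j$ and beats $z$. Therefore $z\succ y\succ x\succ z$.

Let $L_1$ consist of the triangle and all the $x_p$ and $z_p$. The triangle dominates $L_1$, since $y\succeq x_p$ and $z\succeq z_p$. The minimality of $j$ means that the set
$$Y=\{x_{j-1},\dots,x_\ell,z_\ell,\dots,z_j\}$$
dominates $K$. Every member of $Y$ equals or beats $x$ or $y$, so $Y\subseteq TC(L_1)$. Hence $L_1$ is a base of $L_2:=L_1\cup K$. Finally, $TC(K)$ is strongly connected and dominates $V$, so it lies in $TC(L_2)$. Thus $L_2$ is a base of $L_3$. The list $L_2$ has $3\ell+3=k$ entries. ∎

**Proposition 10.** *In the setting of Lemma 9, $L_3$ has a shallow probe and a shallow selector for $Z_2$, in which all entries appear as leaves. This remains true if further entries holding alternatives of $V$ are appended to $L_3$.*

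*Proof.* Start with Lemma 3. For $i=0,1,2$, apply Lemma 8 to obtain a probe for $L_{i+1}$, and then Lemma 7 to obtain a selector. The lemmas are applied only three times each, so the depth remains polynomial in $k$. Appending entries changes neither the set of alternatives nor the relations $\equiv_j$. ∎

**Theorem 11.** *For every $n\ge2$, there are $\kappa=2\lceil\log_2n\rceil+1$ explicit trees of depth $(\log n)^{O(1)}$ whose values dominate any given list of $n$ entries.*

*Proof.* Keep $\kappa$ fixed and proceed by halving the list; a single entry dominates itself. Given a list $V$, apply the construction to its two halves. Together, the outputs form a list $D$ of length $2\kappa$ that dominates $V$. We reduce its length to $\kappa$, using Proposition 10 with $k=12\kappa+3$.

Assume that $V$ has no Condorcet winner. We claim that for every nonempty set $R$ of entries, some $t\in Z_2$ sends $(k+2)$-visible edges to at least $|R|/3$ of them.

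If one $\equiv_{k+2}$-class contains at least $|R|/3$ entries of $R$, the claim follows from Lemmas 6(b) and 5. Otherwise, each entry of $R$ has visible edges with more than $2|R|/3$ entries of $R$. By averaging, some $t\in R$ sends more than $|R|/3$ such edges. If $t\notin Z_2$, Lemma 6(d) allows us to replace it by a member of $S$. This proves the claim.

A shallow circuit can now choose such a $t$ repeatedly, with $R$ the set of entries not yet visibly beaten by a chosen alternative. Since $n(2/3)^\kappa<1$, the $\kappa$ choices dominate $V$. We output them with the selector.

If $V$ has a Condorcet winner, every output equals that winner, since all entries appear as leaves. Each of the $\lceil\log_2 n\rceil$ levels of the recursion adds $k^{O(1)}$ to the depth. ∎

## 4 Approximation Results

### 4.1 Guarantees

**Theorem 12.** *For every $n\ge2$ and $\varepsilon\in(0,1/3]$, there is an explicit voting tree of depth $(\log(n)/\varepsilon)^{O(1)}$ whose winner $v$ satisfies, in every tournament of size $n$,*
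$$\operatorname{outdeg}(v)\ge f_n(\Delta)-10\varepsilon n.$$

*Proof.* We use induction on $n$ with $\varepsilon$ fixed, starting from a single leaf for $n=1$. Write $N=n-1$, $f=f_n$, and $\theta=\varepsilon n$. Theorem 11 and Proposition 10 provide a probe and a selector with $k=O(\log n)$. Every alternative will be a leaf, so a Condorcet winner wins the tree. Assume that there is none. All counts below refer to the $n$ alternatives of $V$.

*Choosing the visible edges.* Call an integer $j$ *good* if every $\equiv_{j+1}$-class $C$ with $|C|>\theta$ satisfies $|P\setminus C|\le\theta$, where $P$ is the $\equiv_j$-class containing $C$. If $j$ is not good, then more than $\theta^2$ pairs are equivalent under $\equiv_j$ but not under $\equiv_{j+1}$. Hence the least good $j\ge k+2$ is at most $k+2+\lceil\varepsilon^{-2}\rceil$. Fix this $j$. From now on, "class" and "visible" refer to $\equiv_{j+1}$.

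For $t\in V$, let $w(t)$ be the size of its class and $e(t)$ the number of its visible outgoing edges. As the invisible edges are reversed in all possible ways, the score of $t$ has minimum $e(t)$. Its mean and maximum are
$$a(t)=e(t)+\frac{w(t)-1}{2}\qquad\text{and}\qquad m(t)=e(t)+w(t)-1.$$
The average of $a(t)$ over $V$ is $N/2$. If $w(t)>\theta$, then Lemma 5 and the choice of $j$ show that the values of $e$ on the class of $t$ differ by at most $\theta$.

*The selection rule.* Let $t_0$ maximize $a$ and let $t_1$ maximize $m$. Put $M=m(t_1)\ge\Delta$ and $F=f(M)$. Choose $t=t_0$ if $a(t_0)\ge F$, and $t=t_1$ otherwise. Let $C$ be the class of $t$ and $w=|C|$. If $w\le\theta$, return $v=t$. Otherwise, return the winner $v$ of the inductively constructed tree on $C$. We will verify that $w\le4n/5$.

The induction hypothesis, or $\operatorname{outdeg}(t)\ge e(t)$ when $w\le\theta$, gives
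$$\operatorname{outdeg}(v)\ge a(t)-\theta-10\varepsilon w\ge a(t)-9\theta.\tag{2}$$
Suppose that $w>\theta$ and that $C$ contains a Copeland winner $g$. If $\Delta_C$ is the maximum score within $C$, then $\Delta\le e(g)+\Delta_C$. Hence
$$\operatorname{outdeg}(v)\ge e(g)+f_w(\Delta_C)-9\theta\ge\max\{3\Delta/4,\ \Delta-N/5\}-9\theta.\tag{3}$$

*Case 1: $a(t_0)\ge F$.* By Lemmas 6(b) and 5, some alternative visibly beats all of $C$. Therefore $w\le a(t_0)\le N-(w-1)/2$, which gives $w\le2n/3$. Since $F\ge f(\Delta)$, inequality (2) proves the theorem.

*Case 2: $a(u)<F$ for all $u\in V$.* Then $F>N/2$, so $M>2N/3$ and $F=\max\{3M/4,M-N/5\}$. From $a(t_1)=M-(w-1)/2<F$ we obtain
$$w-1>2(M-F)>N/3.\tag{4}$$
In particular, $w>\theta$. Let $P$ be the $\equiv_j$-class containing $C$, and let $d=N-M$ be the number of visible edges into $t_1$.

Let $I$ be the set of alternatives outside $P$ that beat $t_1$. Then $|I|\ge d-\theta$, and $I$ is nonempty by Lemma 6(b). By Lemma 5, each member of $I$ visibly beats all of $C$. Averaging within $I$ yields $u\in I$ with $a(u)\ge w+(|I|-1)/2$. Consequently, $w<F\le4n/5$ and $w-1<F-(d-\theta)/2$. Define
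$$A=\frac{3M+N-2F}{4},\qquad B=F+\frac d2.$$
The last bound on $w-1$ gives
$$a(t_1)\ge A-\theta/4.\tag{5}$$

We claim that $B>2N/3$ and $A\ge f(B)$.

- If $M\le4N/5$, then $A=(3M+2N)/8$ and $B=(M+2N)/4\in(2N/3,7N/10]$. Thus $A-f(B)=(3M-2N)/16>0$.
- If $M>4N/5$, then $A=M/4+7N/20$ and $B=M/2+3N/10\in(7N/10,4N/5]$. Thus $A-f(B)=(N-M)/8\ge0$.

Now let $g$ be a Copeland winner. If $g\in C$, then (2), (5), and $A\ge N/2$ give $\operatorname{outdeg}(v)\ge N/2-10\theta$. Together with (3), this proves the theorem. If $g\notin C$, there are three possibilities.

- If $g\in P\setminus C$, then $w(g)\le\theta$, so $m(g)<F+\theta/2$.
- If $g\notin P$ and $g\succ t_1$, then the whole class of $g$ beats $t_1$ by Lemma 5. Hence $w(g)\le d$ and $m(g)<F+d/2$.
- If $g\notin P$ and $t_1\succ g$, then all of $C$ beats $g$. By (4), $m(g)\le N-w<2N/3$.

In each case $\Delta\le m(g)\le B+\theta/2$, so $f(\Delta)\le A+\theta/2$. Inequalities (2) and (5) now give $\operatorname{outdeg}(v)\ge f(\Delta)-10\theta$.

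*Implementing the rule.* We first check that $C\subseteq Z_2$. If $t\notin Z_2$, then Lemma 6(d) gives $e(s)\ge e(t)+w(t)>m(t)$ for every $s\in S$. This contradicts the choice of $t$, whether it maximizes $a$ or $m$. Hence $t\in Z_2$, and $C\subseteq Z_2$ by Lemma 6(c).

The quantities $j$, $t$, and $w$, and the indices of the members of $C$, are computable by circuits of depth $(k/\varepsilon)^{O(1)}$. For each $i\le4n/5$, use $i$ selectors to produce the first $i$ members of $C$, repeating the last one if necessary. Feed them into the tree for size $i$, and call its value $r_i$. Append all the $r_i$ to $L_3$. A final selector from Proposition 10 returns $t$ or $r_w$, as required.

Each level of the recursion adds $(\log(n)/\varepsilon)^{O(1)}$ to the depth, and there are $O(\log n)$ levels. ∎

**Corollary 13.**

*(a) For every $n$, there is an explicit voting tree whose winner $v$ always satisfies $\operatorname{outdeg}(v)\ge f_n(\Delta)$. In particular, $\operatorname{outdeg}(v)\ge3\Delta/4$, and either $v\in CO$ or $\mathsf{MoV}_{CO}(v)\ge-(n-1)/5$.*

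*(b) There are explicit voting trees of size $2^{(\log n)^{O(1)}}$ with approximation ratio $3/4-O(1/\log n)$.*

*Proof.* For (a), take $\varepsilon=1/(250n)$. The error in Theorem 12 is then $1/25$. Since scores are integers and $f_n(\Delta)$ is a multiple of $1/20$, it can be dropped. The margin bound follows from (1). For (b), take $\varepsilon=1/(3\lceil\log_2n\rceil)$ and use $\Delta\ge(n-1)/2$. ∎

### 4.2 Optimality

Both constants in Corollary 13(a) are best possible. Part (a) below is due to Fischer et al. (2011). Call a tournament *balanced* if its scores differ by at most one.

**Proposition 14.** *For every voting tree on $n$ alternatives:*

*(a) there is a tournament whose winner has score at most $(3/4+O(1/n))\Delta$;*

*(b) there is a tournament whose winner $v$ has $\mathsf{MoV}_{CO}(v)\le-n/5+O(1)$.*

*Proof.* (a) Take three parts of nearly equal size that beat one another cyclically. By Proposition 1, the winner's part does not depend on the internal edges. Make this part balanced and the others transitive. The winner's score is $n/2+O(1)$, whereas $\Delta=2n/3+O(1)$.

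(b) Take parts $\{c\}\succ X\succ Y\succ\{c\}$ with $|X|=4n/5+O(1)$ and $|Y|=n/5+O(1)$. The winner's part is again fixed. If the winner is $c$, make $X$ transitive. Then $\Delta\ge n-2$, while $c$ has score $|X|$. If the winner lies in $X$ or $Y$, make $X$ balanced. The winner's score is then at most $3n/5+O(1)$, while $c$ still has score $|X|$. In each case the claim follows from (1). ∎

## 5 Discussion

We have shown that the optimal ratio for approximating the maximum Copeland score by a voting tree is $3/4$, and that the optimal worst-case margin is $-n/5+O(1)$. A single explicit tree attains both. The lower-quality outcomes in Proposition 14 come entirely from reversals inside components, so this elementary obstruction determines both constants.

Two questions remain. First, our trees for the ratio $3/4-o(1)$ have quasipolynomial size, and those for exactly $3/4$ have polynomial depth. We do not know whether a constant ratio is possible with polynomial size. Second, the optimal ratio for distributions over trees is undetermined. Corollary 13 shows that it is at least $3/4$, and Appendix A shows that the known upper bound of $5/6$ is not tight.

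## References

Banks, J. S. 1985. Sophisticated voting outcomes and agenda control. *Social Choice and Welfare* 1(4).

Brandt, F.; Brill, M.; and Harrenstein, P. 2016. Tournament solutions. In *Handbook of Computational Social Choice*, chapter 3. Cambridge University Press.

Brill, M.; Schmidt-Kraepelin, U.; and Suksompong, W. 2020. Refining tournament solutions via margin of victory. In *Proceedings of AAAI*.

Brill, M.; Schmidt-Kraepelin, U.; and Suksompong, W. 2021. Margin of victory in tournaments: Structural and experimental results. In *Proceedings of AAAI*. arXiv:2012.02657.

Fischer, F.; Procaccia, A. D.; and Samorodnitsky, A. 2011. A new perspective on implementation by voting trees. *Random Structures & Algorithms* 39(1).

Horan, S. 2013. Implementation of majority voting rules. Working paper.

Iglesias, J.; Ince, N.; and Loh, P.-S. 2014. Computing with voting trees. *SIAM Journal on Discrete Mathematics* 28(2).

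Miller, N. R. 1977. Graph-theoretical approaches to the theory of voting. *American Journal of Political Science* 21(4).

Moulin, H. 1986. Choosing from a tournament. *Social Choice and Welfare* 3(4).

Schvartzman, A.; Weinberg, S. M.; Zlatin, E.; and Zuo, A. 2020. Approximately strategyproof tournament rules: On large manipulating sets and cover-consistence. In *Proceedings of ITCS*. arXiv:1906.03324.

Shen, J.; Sheng, L.; and Wu, J. 2003. Searching for sorted sequences of kings in tournaments. *SIAM Journal on Computing* 32(5).

## A Additional Results

**Proposition 15.** *Suppose that a distribution over voting trees gives expected winning score at least $\alpha\Delta$ in every tournament of size $n$. Then $\alpha\le90/109+O(1/n)$.*

*Proof.* We give a random tournament against which every fixed tree performs poorly. Sizes and scores are stated up to $O(1)$.

Take three parts of size $s=n/3$ that beat one another cyclically. Choose one of them uniformly at random to be special, and make the other two balanced. Divide the special part, in a way fixed in advance, into $\{c\}\succ X\succ Y\succ\{c\}$ with $|X|=10s/11$ and $|Y|=s/11$. Make $Y$ balanced. Make $X$ transitive with probability $4/5$, and balanced otherwise. Then
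$$\mathbb E[\Delta]\ge s+\frac45\,s+\frac15\cdot\frac{10s}{11}=\frac{109s}{55}.$$

Fix a tree. By Proposition 1, its winner lies in the same one of the three parts in all these tournaments. With probability $2/3$ that part is not special, and the winner's score is $3s/2$.

If the part is special, Proposition 1 shows that the choice among $\{c\}$, $X$, and $Y$ does not depend on the edges inside $X$. The winner's expected score within the special part is then at most $10s/11$. For $c$ and $Y$ this is immediate, and for $X$ the expected score is at most
$$\frac{s}{11}+\Big(\frac45+\frac15\cdot\frac12\Big)\frac{10s}{11}=\frac{10s}{11}.$$
The expected winning score is therefore at most
$$s+\frac23\cdot\frac s2+\frac13\cdot\frac{10s}{11}=\frac{18s}{11}.$$
Averaging over the distribution of trees gives $\alpha\le(18/11)/(109/55)+O(1/n)=90/109+O(1/n)$. ∎
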